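# Brownian images, interior points, and changes of time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a linear Brownian motion and $E$ a compact set of times. A capacity of $E$ decides whether $B(E)$ has positive length, and $B(E)$ contains an interval whenever $\dim E>1/2$. We show that no condition invariant under bi-Lipschitz maps can decide whether $B(E)$ contains an interval. We construct a compact set $E$ and a $C^{1,\alpha}$ diffeomorphism $f$, arbitrarily close to the identity, such that almost surely $B(E)$ contains an interval and $B(f(E))$ is nowhere dense.

The standard way to find interior points is to exhibit a continuous occupation density. We also construct a set whose image has interior points, although no measure on the set has such a density.

## 1 Introduction

Given a standard Brownian motion $B$ on the line and a compact set $E\subset[0,\infty)$, the image $B(E)$ is the set of levels visited at times in $E$. The probability that $B(E)$ has an interior point is $0$ or $1$ [14]. If it is $1$, we say that $E$ has the *interior property*. The basic facts are due to Hawkes [5] and Kaufman [8].

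**Theorem 1.1 (Hawkes; Kaufman).** *The set $B(E)$ has positive Lebesgue measure with positive probability if and only if $E$ has positive capacity for the kernel $|s-t|^{-1/2}$. If the Hausdorff dimension of $E$ exceeds $1/2$, then $E$ has the interior property.*

Kaufman's theorem has been extended to fractional Brownian motion and stable processes [6, 15], to the Brownian sheet [9], and to processes with drift [4]. These extensions assume that the dimension is strictly above the critical value. As far as we know, no necessary and sufficient condition has been found, even for Brownian motion.

**Question.** *Is the interior property, like positive length of the image, characterized by a condition on the size of $E$?*

The usual conditions on size are positivity of a capacity or of a Hausdorff measure, and convergence of an entropy or majorizing measure integral. All of these are invariant under bi-Lipschitz maps. Metric quantities of this kind do settle two neighbouring problems: the continuity of local times of Lévy processes [1], and the order of the cover time of a graph [2].

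Our main theorem answers the Question in the negative. Write $\|g\|_\alpha=\sup|g|+\sup_{s\ne t}|g(s)-g(t)|/|s-t|^\alpha$.

**Theorem 1.2.** *There is an $\alpha>0$ with the following property. For every $\beta\in(0,1]$ there are a compact set $E\subset[0,1]$ and an increasing diffeomorphism $f$ of $[0,1]$ such that $\|f'-1\|_\alpha<\beta$, $f'$ is constant on $E$, and almost surely*
$$B(E)\text{ contains an interval},\qquad B(f(E))\text{ is nowhere dense}.$$

After a dilation of $f(E)$, which does not affect the interior property, the two sets are related by a bijection whose distortion tends to $1$ uniformly at small scales. By Theorem 1.1, both sets have dimension $1/2$.

One may still hope for a probabilistic characterization. For a measure $\mu$ on $E$, let $\mu_B(J)=\mu\{t:B_t\in J\}$. The proofs of Kaufman's theorem and its extensions find a $\mu$ for which $\mu_B$ has a continuous density, so that some interval is visited evenly. For random walks on graphs, visiting all vertices evenly takes only a constant factor longer than visiting them all. This is the blanket time conjecture of Winkler and Zuckerman [18], proved by Ding, Lee and Peres [2]. For Brownian images the two properties are different.

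**Theorem 1.3.** *There is a compact set $E\subset[0,1]$ with the interior property such that, for each probability measure $\mu$ on $E$, almost surely every interval $J$ satisfies*
$$\inf_{J'\subset J}\ \mu_B(J')/|J'|=0 .$$
*Here $J$ and $J'$ are intervals of positive length. In particular, almost surely $\mu_B$ has no continuous density.*

The proofs rest on a threshold. Short time intervals scattered with density $w$ cover the levels where the $w$-weighted local time exceeds a certain value, and leave holes if it stays below that value. This is the coupon collector threshold familiar from Dvoretzky [3] and Matthews [11].

If several weights are used at very different scales, the resulting sets do not help one another, because each has a hole inside every hole of the previous ones. Finding an unvisited point by such a descent through separated scales, with an occupancy estimate at each scale, is a technique used by Kahn, Kim, Lovász and Vu [7, Section 6] for the cover time of a tree.

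Covering is therefore governed by a *maximum* of weighted local times. We construct such a maximum which is almost constant over the range of $B$, so that a very small change of time moves it across the threshold. The construction alternates averages and maxima, in the manner of the amplification arguments of Moore and Shannon [12] and Valiant [17].

Section 2 contains two estimates for the local time. In Section 3 we construct the almost constant maximum and the change of time. In Section 4 we convert weights into sets of times. Theorem 1.2 is proved in Section 5, and Theorem 1.3 in Section 6.

## 2 Estimates for the local time

We write $\mathsf P_y$ for the law of $B$ started at $y$, with $\mathsf P=\mathsf P_0$. The filtration of $B$ is $(\mathcal F_t)$, and $p_t$ is the centered normal density of variance $t$.

Let $L^x(dt)$ be the jointly continuous local time, normalized as an occupation density. For a step function $g$ on $[0,1]$ put $L^x(g)=\int g(t)L^x(dt)$, and write $L^x(A)=L^x(1_A)$. The function $x\mapsto L^x(g)$ is continuous and has compact support.

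Besides Lévy's modulus of continuity and Burkholder's inequality, we use the following standard facts (see [10, 13, 16]).

* *Lévy's identity.* $L^0([0,t])$ has the law of $|B_t|$.
* *Kac's formula.* $\mathsf E\prod_{i\le k}L^{x_i}(g)$ is the sum, over the $k!$ orderings $(z_1,\dots,z_k)$ of the $x_i$, of $\int_{0<t_1<\dots<t_k<1}\prod_i g(t_i)p_{t_i-t_{i-1}}(z_i-z_{i-1})\,dt$. Here $t_0=z_0=0$.
* *Positivity.* Almost surely $L^x([0,1])>0$ for every $x$ in the interior of $B([0,1])$. (Apply the first Ray–Knight theorem between each rational time and the next visit to each rational level.)

**Lemma 2.1.** *Let $g$ be a step function with $|g|\le1$, let $R$ be a positive integer, and let $h,\tau\in(0,1]$. Then*
$$\mathsf E\sup\{|L^x(g)-L^y(g)|:\ x,y\in[-R,R],\ |x-y|\le h\}\le C_Rh^{1/4}.\tag{1}$$
*If $|\int_Ig|\le\tau$ for every interval $I$, then also*
$$\mathsf E\sup_{|x|\le R}|L^x(g)|\le C_R\,\tau^{1/12}.\tag{2}$$
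*The constant $C_R$ depends only on $R$.*

**Proof.** Put $q_t^\pm=p_t(0)\pm p_t(x-y)$. Summing with signs over $z_4,z_3,z_2,z_1\in\{x,y\}$ in Kac's formula, we find that $\mathsf E(L^x(g)-L^y(g))^4$ equals
$$24\int_{0<t_1<\dots<t_4<1}\Big(\prod_ig(t_i)\Big)\big(p_{t_1}(x)+p_{t_1}(y)\big)\,q^-_{t_2-t_1}\,q^+_{t_3-t_2}\,q^-_{t_4-t_3}\,dt .$$
Since $\int_0^\infty q_t^-dt=|x-y|$ and $\int_0^1p_t(0)dt<1$, this is at most $96|x-y|^2$.

Let $\Delta_j$ be the largest absolute increment of $L^\cdot(g)$ between adjacent points of $\Gamma_j=2^{-j}\mathbb Z\cap[-R,R]$. Then
$$\mathsf E\Delta_j\le(2R2^j\cdot96\cdot4^{-j})^{1/4}=O_R(2^{-j/4}).$$
Rounding $x$ down to $\Gamma_j$ changes $L^x(g)$ by at most $\sum_{i>j}\Delta_i$. Taking $2^{-j-1}<h\le2^{-j}$ gives (1).

For (2), split the integral $\int_s^1g(t)p_{t-s}(0)dt$ at $t=s+\tau$, and apply the second mean value theorem to the later part. This bounds its absolute value by $3\sqrt{\tau/2\pi}\le2\sqrt\tau$. Kac's formula now gives $\mathsf EL^x(g)^2\le4\sqrt\tau$. Summing this over $\Gamma_j$ and rounding as before, we bound the left side of (2) by $O_R(2^{j/2}\tau^{1/4}+2^{-j/4})$. Take $2^j$ within a factor $2$ of $\tau^{-1/3}$. $\square$

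The next lemma measures the set of times at which a short piece of the path covers a given level. For $h\ge0$ and $r>0$, let $\xi_t^{h,r}(x)$ be the indicator of the event
$$[x-h\sqrt r,\,x+h\sqrt r]\subset B([t,t+r]).$$
Put $\psi_h(u)=\mathsf P([u-h,u+h]\subset B([0,1]))$ and $\kappa_h=\int\psi_h$. Then $\kappa_h=\mathsf E(|B([0,1])|-2h)_+$, which increases to $\kappa:=\kappa_0\in(0,\infty)$ as $h\downarrow0$.

**Lemma 2.2.** *Fix $h\ge0$ and a step function $w\ge0$, and let $r\to0$ along a sequence. Let $w_r$ be step functions with $0\le w_r\le w$ and $\int(w-w_r)\to0$. Let $\Gamma_r$ be deterministic sets of at most $1/r$ points. Then*
$$\max_{x\in\Gamma_r}\Big|r^{-1/2}\int_0^1w_r(t)\,\xi^{h,r}_t(x)\,dt-\kappa_hL^x(w)\Big|\to0\quad\text{in probability.}$$

**Proof.** Write $\xi_t=\xi_t^{h,r}(x)$ and $\zeta_t=\mathsf E[\xi_t\mid\mathcal F_t]=\psi_h((x-B_t)/\sqrt r)$. The occupation formula gives
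$$r^{-1/2}\int_0^1w_r\zeta_t\,dt=\int\psi_h(u)L^{x-u\sqrt r}(w_r)\,du .$$
By (2), $\sup_yL^y(w-w_r)\to0$ in probability. Also $L^\cdot(w)$ is bounded and uniformly continuous. So the right side tends to $\kappa_hL^x(w)$ in probability, uniformly in $x$.

It remains to bound $D(x)=r^{-1/2}\int_0^1w_r(\xi_t-\zeta_t)dt$. For $u\in[0,r)$, let $t_i=u+ir$ $(i\ge0)$ and
$$M_u=\sum_{i:\,t_i\le1}w_r(t_i)(\xi_{t_i}-\zeta_{t_i}).$$
This is a sum of martingale differences, and $D(x)=r^{-1/2}\int_0^rM_u\,du$.

The variable $Y_i=(\xi_{t_i}-\zeta_{t_i})^2\le1$ is $\mathcal F_{t_{i+1}}$-measurable. For $j\ge i+2$,
$$\mathsf E[Y_j\mid\mathcal F_{t_{i+1}}]\le\mathsf E[\zeta_{t_j}\mid\mathcal F_{t_{i+1}}]\le\kappa/\sqrt{2\pi(j-i-1)} .$$
Hence $\mathsf E[\sum_{j\ge i}Y_j\mid\mathcal F_{t_{i+1}}]\le Cr^{-1/2}$, and likewise $\mathsf E\sum_jY_j\le Cr^{-1/2}$. Expanding over ordered quadruples, we get $\mathsf E(\sum Y_j)^4\le24C^4r^{-2}$.

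Burkholder's inequality gives $\mathsf EM_u^8=O(r^{-2})$. Thus $\mathsf ED(x)^8=O(r^2)$, uniformly in $x$. Summing over $\Gamma_r$ completes the proof. $\square$

## 3 Approximating the range

A *test* is a finite nonempty set $W$ of nonnegative step functions on $[0,1]$. Its value at level $x$ is
$$X_W(x)=\max_{w\in W}L^x(w).$$
The test has *complexity at most $M$* if its members are bounded by $M$ and, for some common $N\le M$, are constant on each interval $((i-1)/N,i/N)$. The number of members is not restricted. Our aim is a test whose value is within $O(1/n)$ of $1$ on almost all of the range of $B$, and whose complexity is polynomial in $n$.

For $I=[a,a+\delta]\subset[0,1]$, let $w_I(t)=\delta^{-1/2}w((t-a)/\delta)$ in the interior of $I$, and $w_I=0$ elsewhere. Put $W_I=\{w_I:w\in W\}$. By scaling and the Markov property,
$$\text{given }\mathcal F_a,\ X_{W_I}(x)\text{ has the law of }X_W(0)\text{ under }\mathsf P_y,\qquad y=(B_a-x)/\sqrt\delta.\tag{3}$$

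Call $W$ *late* if its members vanish on $[0,1/2)$, and write $G_W(u)=\mathsf P(X_W(0)\ge u)$. For a late test the starting point matters little.

**Lemma 3.1.** *If $W$ is late and $u>0$, then*
$$e^{-y^2}G_W(u)\le\mathsf P_y(X_W(0)\ge u)\le2G_W(u),\qquad\int\mathsf P_y(X_W(0)\ge u)\,dy\le2\sqrt\pi\,G_W(u).$$

**Proof.** Let $1/2+\sigma$ be the first zero of $B$ after time $1/2$. By the strong Markov property, the conditional law of $X_W(0)$ given $\sigma$ does not depend on $y$. Moreover $X_W(0)=0$ if $\sigma>1/2$.

Under $\mathsf P_y$, the density of $\sigma$ is
$$d_y(s)=\int p_{1/2}(z-y)\,|z|s^{-1}p_s(z)\,dz .$$
Therefore
$$d_y(s)/d_0(s)=\mathsf Ee^{2yZ-y^2}=\mathsf E\,e^{Z^2}e^{-(y-Z)^2},$$
where $Z$ has density $a|z|e^{-az^2}$ with $a=1+1/(2s)$. For $s\le1/2$ we have $a\ge2$, so $\mathsf Ee^{Z^2}=a/(a-1)\le2$. This gives both upper bounds. The lower bound follows from Jensen's inequality, since $\mathsf EZ=0$. $\square$

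Call a late test *$\eta$-sharp* if
$$G_W(1)\ge1/20\qquad\text{and}\qquad G_W(1+s\eta)\le e^{-s}\quad\text{for all }s\ge0 .$$

**Lemma 3.2.** *There is an absolute constant $A$ with the following property. If there is an $\eta$-sharp test of complexity at most $M$, then there is an $(\eta/2)$-sharp test of complexity at most $AM$.*

**Proof.** Let $W$ be the given test. We first take an average, which steepens the tail. We then take a maximum, which restores the probability $1/20$.

*The average.* Divide $[1/2,1]$ into six equal intervals $I_1,\dots,I_6$, and let
$$U=\Big\{\tfrac16\sum_{i=1}^6(w_i)_{I_i}:\ w_1,\dots,w_6\in W\Big\}.$$
Then $X_U(0)$ is the average of the variables $Z_i=X_{W_{I_i}}(0)$. By (3) and Lemma 3.1, the conditional expectation of $\exp((Z_i-1)/(2\eta))$, given the path before $I_i$, is at most
$$1+\int_0^\infty\tfrac12e^{s/2}\cdot2e^{-s}ds=3 .$$
Hence
$$G_U(1+s\eta)\le3^6e^{-3s}\qquad(s\ge0).\tag{4}$$

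By Lemma 3.1, for each $R$ there is an $R'$, depending only on $R$, such that
$$\mathsf P_y(X_W(0)\ge1,\ |B_1|\le R')\ge e^{-R^2}/40\qquad(|y|\le R).$$
Start from the event $\sqrt{12}\,|B_{1/2}|\le1$ and apply this bound on the six intervals in turn. We get $G_U(1)\ge c_1$ for an absolute constant $c_1>0$.

The function $e^{2s}G_U(1+s\eta)$ is upper semicontinuous on $[0,\infty)$ and tends to $0$. Let it attain its maximum at $s_*$, and put $a=1+s_*\eta$ and $q=G_U(a)$. By (4),
$$c_1\le e^{2s_*}q\le3^6e^{-s_*},$$
so $q\ge c_2:=3^{-12}c_1^3$. Also $q\le1/2$, since $B$ has a zero in $[1/2,1]$ with probability $1/2$. The choice of $s_*$ gives
$$G_U(a+s\eta/2)\le qe^{-s}\qquad(s\ge0).\tag{5}$$

*The maximum.* Let $n=\lfloor1/(2q^2)\rfloor$, so that $1/4\le nq^2\le1/2$. Divide $[1/2,1]$ into $n$ intervals $J_i=[t_i,t_{i+1}]$ of length $\delta=1/(2n)$. Put $V=\bigcup_iU_{J_i}$ and $Z_i'=X_{U_{J_i}}(0)$.

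The density of $B_{t_i}$ is at most $\pi^{-1/2}$. So the integral bound in Lemma 3.1 gives $\mathsf P(Z_i'\ge u)\le2\sqrt\delta\,G_U(u)$. Summing over $i$ and using (5),
$$G_V(a+s\eta/2)\le\sqrt{2n}\,qe^{-s}\le e^{-s}.$$

Let $Y$ be the number of $i$ with $Z_i'\ge a$. The lower bound in Lemma 3.1 gives
$$\mathsf EY\ge q\sum_i\mathsf Ee^{-B_{t_i}^2/\delta}\ge\frac{nq}{\sqrt{1+4n}}\ge\frac1{\sqrt{20}} .$$
By the two upper bounds in that lemma, the conditional expectation of $\#\{j>i:Z_j'\ge a\}$ given $\mathcal F_{t_{i+1}}$ is at most
$$2q+\sum_{k=1}^n\frac{2\sqrt{\pi\delta}\,q}{\sqrt{2\pi k\delta}}\le1+2q\sqrt{2n}\le3 .$$
Decomposing according to the first $i$ with $Z_i'\ge a$, we get $\mathsf EY\le4\mathsf P(Y\ge1)$. Thus $G_V(a)\ge1/20$.

Since $a\ge1$, the test $\{v/a:v\in V\}$ is $(\eta/2)$-sharp. Its complexity is at most $24nM\le12c_2^{-2}M$. $\square$

To start the recursion, take $W=\{c1_{[1/2,1]}\}$, with $c$ so large that $G_W(1)\ge1/20$. By Lévy's identity $G_W(u)\le e^{-u^2/c^2}$, so $W$ is $c^2$-sharp. It follows that there is an integer $D_0\ge 1$ such that
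$$\text{for every }n\ge2\text{ there is an }n^{-2}\text{-sharp test of complexity at most }n^{D_0}.\tag{6}$$

For a compact interval $I$, define the trimmed range
$$\mathcal R_\varepsilon(I)=\big[\min\nolimits_IB+\varepsilon\sqrt{|I|},\ \max\nolimits_IB-\varepsilon\sqrt{|I|}\big].$$
It is empty if the endpoints are in the wrong order. We write $\mathcal R_\varepsilon=\mathcal R_\varepsilon([0,1])$. Below, "with high probability" means with probability tending to $1$.

**Lemma 3.3.** *Fix $\varepsilon,p>0$ and a positive integer $D$. For large $n$, let $W_n$ be a late test of complexity at most $n^D$ with $G_{W_n}(1)\ge p$. Let $V_n$ be the union of the tests $(W_n)_I$ over the $n$ intervals $I=[(i-1)/n,i/n]$. Then with high probability*
$$X_{V_n}\ge1-1/n\quad\text{on }\mathcal R_\varepsilon .$$
*If $W_n$ is $n^{-2}$-sharp, then with high probability also $X_{V_n}\le1+2/n$ everywhere.*

**Proof.** It suffices to work on the event $B([0,1])\subset[-R,R]$, for a fixed integer $R$. The test $V=V_n$ has complexity at most $M=n^{D+1}$. Thus
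$$|X_V(x)-X_V(y)|\le M\sum_J|L^x(J)-L^y(J)|,$$
where $J$ runs over the at most $M$ intervals of constancy.

Let $\Gamma$ consist of the multiples of $h=(nM)^{-8}$ in $[-R,R]$. By (1), the supremum of the right side over $|x-y|\le h$ has expectation $O(n^{-2})$. So with high probability this supremum is at most $1/n$. It is therefore enough to show that $X_V\ge1$ on $\Gamma\cap\mathcal R_{\varepsilon/2}$ and, in the sharp case, that $X_V\le1+1/n$ on $\Gamma$. Note that $|\Gamma|$ is polynomial in $n$.

In the sharp case, Lemma 3.1 gives $\mathsf P(X_V(x)\ge1+1/n)\le2ne^{-n}$. This proves the upper bound.

For the lower bound, choose $c>0$ with $\mathsf E\exp(cL^0([0,1/2]))\le1+p$. Starting from $y$, the path reaches $0$ by time $1/2$ with probability at most $e^{-y^2}$. Together with Lemma 3.1, this gives
$$\mathsf E_y\big[e^{cL^0([0,1/2])}\,1\{X_{W_n}(0)<1\}\big]\le(1+pe^{-y^2})-pe^{-y^2}=1 .$$
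Let $H_n$ be the union of the first halves of the $n$ intervals $I$. Applying the last inequality on these intervals in turn, we get
$$\mathsf E\big[e^{c\sqrt nL^x(H_n)}\,1\{X_V(x)<1\}\big]\le1 .$$
So, with high probability, every $x\in\Gamma$ with $L^x(H_n)\ge n^{-1/4}$ has $X_V(x)\ge1$.

By (2), applied to $1_{H_n}-1/2$, we have $L^x(H_n)\to L^x([0,1])/2$ in probability, uniformly in $x$. By positivity, this limit is almost surely bounded away from $0$ on $\mathcal R_{\varepsilon/2}$. This completes the proof. $\square$

We now introduce the change of time. A *time change* is a triple $(\varphi,T,b)$ in which $\varphi$ is a smooth increasing diffeomorphism of $[0,1]$, equal to the identity near $0$ and $1$, and $T\subset(0,1)$ is a finite union of closed intervals on which $\varphi'=b$. If $w$ vanishes off $T$, put
$$w^\varphi=b^{-1/2}\,w\circ\varphi^{-1},\qquad W^\varphi=\{w^\varphi:w\in W\}.$$

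**Proposition 3.4.** *There is an $\alpha\in(0,1)$ with the following property. For every $\varepsilon>0$ there are a time change $(\varphi,T,b)$ with $\|\varphi'-1\|_\alpha\le\varepsilon$, and a test $W$ whose members vanish off $T$, such that*
$$\mathsf P\big(X_W>1\text{ on }\mathcal R_\varepsilon,\ \text{ and }\ \max_xX_{W^\varphi}(x)<1\big)>1-\varepsilon .$$

**Proof.** Let $V=V_n$ be obtained from (6) and Lemma 3.3. Its members are bounded by $M=n^{D_0+1}$ and constant on each of $N\le M$ equal intervals $J$.

Fix a smooth function $\chi$ of period $1$ and mean $0$, which equals $-1$ on $[1/4,3/4]$ and vanishes near the integers. Put
$$Q=N(nM)^{24},\qquad\varphi(t)=t+\frac{20}n\int_0^t\chi(Qs)\,ds,\qquad b=1-\frac{20}n .$$
Let $T$ be the set of $t\in[0,1]$ for which the fractional part of $Qt$ lies in $[1/4,3/4]$. For large $n$ this is a time change. We have $Q\le n^{25(D_0+2)}$, so for $\alpha=1/(50(D_0+2))$,
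$$\|\varphi'-1\|_\alpha=O(Q^\alpha/n)=O(n^{-1/2}).$$

Let $W$ consist of the functions $w=2(1+3/n)\,v1_T$ with $v\in V$. The map $\varphi$ fixes all multiples of $1/Q$, so $v\circ\varphi^{-1}=v$ and
$$w^\varphi=2(1+3/n)\,b^{-1/2}\,v1_{\varphi(T)} .$$
The sets $T$ and $\varphi(T)$ have period $1/Q$, and their densities are $1/2$ and $b/2$. Apply (2), with $\tau=1/Q$, to the functions $(1_T-1/2)1_J$ and $(1_{\varphi(T)}-b/2)1_J$, and sum over $J$. Since $M^2Q^{-1/12}\le n^{-2}$, we obtain
$$X_W=(1+3/n)X_V+o(1/n),\qquad X_{W^\varphi}=(1+3/n)\sqrt b\,X_V+o(1/n)$$
in probability, uniformly in $x$.

By Lemma 3.3, with high probability $X_W\ge1+2/n-o(1/n)$ on $\mathcal R_\varepsilon$, and $X_{W^\varphi}\le1-5/n+o(1/n)$ everywhere. Take $n$ large. $\square$

## 4 From tests to sets of times

For a compact set $K\subset\mathbb R$, let $\ell(K)$ be the length of the longest interval in $K$, with $\ell(\emptyset)=0$. A random compact set $K$ is *$\rho$-thin* if $\mathsf P(\ell(K)\ge\rho)<\rho$. This property is preserved by taking subsets, by random translations, by scaling down, and by increasing $\rho$. The empty set is $\rho$-thin for every $\rho>0$.

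**Lemma 4.1.** *If $K$ is $\rho$-thin, then there is a $\sigma>0$ such that $K\cup K'$ is $\rho$-thin for every $\sigma$-thin $K'$, whatever the joint law of $K$ and $K'$.*

**Proof.** Let $K^\sigma$ be the closed $\sigma$-neighbourhood of $K$. By compactness, the events $\{\ell(K^\sigma)\ge\rho\}$ decrease to $\{\ell(K)\ge\rho\}$ as $\sigma\downarrow0$. Choose $\sigma\le\rho$ with $\mathsf P(\ell(K^\sigma)\ge\rho)+\sigma<\rho$.

Suppose that $K\cup K'$ contains an interval $J$ of length $\rho$, and that $\ell(K')<\sigma$. Then every subinterval of $J$ of length $\sigma$ meets $K$. Hence $J\subset K^\sigma$, and the lemma follows. $\square$

If $F$ is a finite union of closed intervals, let $B^\circ(F)$ be the union of the interiors of the sets $B(I)$, over the components $I$ of $F$. For a random set $K$ and an event $\mathcal G$, let $[K;\mathcal G]$ denote the random set which equals $K$ on $\mathcal G$ and is empty otherwise.

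**Lemma 4.2.** *Let $(\varphi,T,b)$ be a time change, let $w\ge0$ be a step function vanishing off $T$, and let $\rho>0$. There is a finite union $F\subset\{w>0\}$ of closed intervals, with $|F|\le\rho$, such that*

*(a) with probability greater than $1-\rho$, every $y$ with $L^y(w)\ge1+\rho$ lies in $B^\circ(F)$;*

*(b) the set $[B(\varphi(F));\ \max_xL^x(w^\varphi)<1]$ is $\rho$-thin.*

**Proof.** We choose $F$ at random, independently of $B$. Let $k\to\infty$, put $r=k^{-4}$, and divide $[0,1]$ into $k^3$ equal blocks. Let $w_r(t)=w(t)$ if $[t,t+r]$ lies both in $\{w>0\}$ and in the interior of a block. Otherwise let $w_r(t)=0$. Then $\int(w-w_r)\to0$. Define the measure
$$\Lambda(dt)=\frac{\ln(1/r)}{2\kappa\sqrt r}\,w_r(t)\,dt .$$
Every block has $\Lambda$-measure at most $\theta$, where $\theta=O(k^{-1}\ln k)$.

Independently in each block $\Delta$, select at most one time, according to the sub-probability measure $\Lambda|_\Delta$. Let $F$ be the union of the intervals $[t,t+r]$ over the selected times $t$. These intervals are disjoint, and $|F|\le1/k$.

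A Borel set $U$ contains no selected time with probability $\pi(U)=\prod_\Delta(1-\Lambda(U\cap\Delta))$. Consequently
$$e^{-\Lambda(U)/(1-\theta)}\le\pi(U)\le e^{-\Lambda(U)},\qquad\pi(U\cup U')\le\pi(U)\pi(U')\ \text{ if }U\cap U'=\emptyset.\tag{7}$$

*Covering.* Choose $h,\gamma>0$ with $\kappa_h(1+\rho)>\kappa(1+\gamma)$. Let $\Gamma$ consist of the multiples of $h\sqrt r$ of absolute value at most $\ln(1/r)$. Put $U_x=\{t:\xi_t^{h,r}(x)=1\}$.

By Lemma 2.2 and the uniform continuity of $L^\cdot(w)$, the following holds with high probability. For every $y$ with $L^y(w)\ge1+\rho$, there is an $x\in\Gamma$ with
$$|x-y|<h\sqrt r,\qquad\Lambda(U_x)\ge\tfrac{1+\gamma}2\ln(1/r).$$
Given $B$, the probability that some such $U_x$ contains no selected time is at most $|\Gamma|r^{(1+\gamma)/2}$, by (7). This tends to $0$. If $U_x$ does contain a selected time $t$, then $y$ is interior to $B([t,t+r])$. So the event in (a) holds with high probability.

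*Holes.* Choose $R$ and $\sigma\in(0,1/3)$ such that
$$\mathsf P\big(\max\nolimits_{[0,1]}|B|>R\big)+\mathsf P\big(1-3\sigma<\max_xL^x(w^\varphi)<1\big)<\rho/2.\tag{8}$$
Let $\mathcal G$ be the event that $\max_{[0,1]}|B|\le R$ and $\max_xL^x(w^\varphi)\le1-3\sigma$. Let $\Gamma'$ consist of the multiples of $\sqrt r\ln(1/r)$ in $[-R,R]$, and put
$$U_x'=\{t:\ w_r(t)>0,\ x\in B(\varphi([t,t+r]))\}.$$

When $w_r(t)>0$, we have $\varphi([t,t+r])=[\varphi(t),\varphi(t)+br]$. The substitution $s=\varphi(t)$ therefore gives
$$\Lambda(U_x')\le\frac{\ln(1/r)}{2\kappa}\,(br)^{-1/2}\int_0^1w^\varphi(s)\,\xi_s^{0,br}(x)\,ds .$$
Outside an event whose probability tends to $0$, two things hold on $\mathcal G$. First, by Lemma 2.2, $\Lambda(U_x')\le\frac{1-2\sigma}2\ln(1/r)$ for all $x\in\Gamma'$. Second, by Lévy's modulus of continuity, the sets $U_x'$, $x\in\Gamma'$, are disjoint.

Fix such a path. By (7), for large $k$ the events $\{x\notin B(\varphi(F))\}$, $x\in\Gamma'$, have probability at least $r^{(1-\sigma)/2}$, and their pairwise covariances are nonpositive. Divide $[-R,R]$ into a fixed number of equal intervals of length at most $\rho/2$. In each of them, the number of uncovered points of $\Gamma'$ has variance at most its mean. That mean is at least a constant times $r^{-\sigma/2}/\ln(1/r)$, which tends to infinity.

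By Chebyshev's inequality, with high probability each of these intervals contains an uncovered point. Hence
$$\mathsf P\big(\mathcal G\text{ holds and }\ell(B(\varphi(F)))\ge\rho\big)\to0 .$$

By Fubini's theorem, we can fix $k$ and $F$ so that this last event and the failure of the event in (a) have total probability less than $\rho/2$. Together with (8), this proves both claims. $\square$

A finite union $F\subset(0,1)$ of closed intervals of positive length is an *$\varepsilon$-cover* if $\mathsf P(\mathcal R_\varepsilon\subset B^\circ(F))>1-\varepsilon$. For $\varepsilon\le1/4$ such a set is nonempty, since $\mathsf P(\mathcal R_\varepsilon=\emptyset)\le\mathsf P(|B_1|<1/2)<1/2$.

**Proposition 4.3.** *Let $(\varphi,T,b)$ be a time change, and let $W$ be a test whose members vanish off $T$. Suppose that $\mathsf P(X_W>1\text{ on }\mathcal R_\varepsilon)>1-\varepsilon$. Then for every $\rho>0$ there is an $\varepsilon$-cover $F\subset T$ for which $[B(\varphi(F));\ \max_xX_{W^\varphi}(x)<1]$ is $\rho$-thin.*

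**Proof.** Since $\mathcal R_\varepsilon$ is compact, we may decrease $\rho$ so that
$$\mathsf P(X_W\ge1+\rho\text{ on }\mathcal R_\varepsilon)>1-\varepsilon+\rho .$$
Write $W=\{w_1,\dots,w_m\}$. By (2), there is a $\tau>0$ such that
$$\mathsf P\big(\sup_xL^x(w_j1_S)>\rho/2\big)<\rho/(2m)$$
for every $j$ and every finite union $S$ of intervals with $|S|\le\tau$.

We construct $F_1,\dots,F_m$ in turn. Let $w_j'$ be $w_j$, set to zero on $F_1\cup\dots\cup F_{j-1}$. Obtain $F_j$ by applying Lemma 4.2 to $w_j'$, with a parameter $\rho_j\le\min(\tau/m,\rho/(2m))$. Let $K_j$ be the random set in part (b) of that lemma. By Lemma 4.1, we can take each $\rho_j$ so small that $K_1\cup\dots\cup K_j$ is $\rho$-thin.

The sets $F_j$ are disjoint. Let $F$ be their union. The random set in the proposition is contained in $\bigcup K_j$, so it is $\rho$-thin.

Outside an event of probability at most $\rho$, every $x$ with $X_W(x)\ge1+\rho$ has $L^x(w_j')\ge1+\rho/2\ge1+\rho_j$ for some $j$, and lies in $B^\circ(F_j)$. Thus $F$ is an $\varepsilon$-cover. $\square$

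## 5 Proof of the main theorem

Call a compact set $A\subset I$ *$\varepsilon$-full in $I$* if $\mathsf P(\mathcal R_\varepsilon(I)\subset B(A))\ge1-\varepsilon$. This notion is invariant under increasing affine changes of time, and it becomes stronger as $\varepsilon$ decreases.

**Lemma 5.1.** *For every $\varepsilon$-cover $F$ there is an $\varepsilon'>0$ with the following property. If $A\subset F$ is compact, and $A\cap I$ is $\varepsilon'$-full in $I$ for each component $I$ of $F$, then $A$ is $\varepsilon$-full in $[0,1]$.*

**Proof.** If $F$ has $m$ components, then
$$\mathsf P(\mathcal R_\varepsilon\subset B(A))\ge\mathsf P\Big(\mathcal R_\varepsilon\subset\bigcup_I\mathcal R_{\varepsilon'}(I)\Big)-m\varepsilon' .$$
As $\varepsilon'\downarrow0$, the interior of $\mathcal R_{\varepsilon'}(I)$ increases to the interior of $B(I)$. Since $\mathcal R_\varepsilon$ is compact, the limit of the right side is at least $\mathsf P(\mathcal R_\varepsilon\subset B^\circ(F))>1-\varepsilon$. $\square$

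Both of our sets are built by the following scheme. Let $S_I$ be the increasing affine map from $[0,1]$ onto $I$.

**Construction.** Start with $E_0=[1/2,1]$. At step $k$, choose $\varepsilon_k\le2^{-k-2}$ no larger than any of the numbers $\varepsilon'$ which Lemma 5.1 assigns to the covers used at step $k-1$. For each component $I$ of $E_k$, choose an $\varepsilon_k$-cover $F_I$. Put $E_{k+1}=\bigcup_IS_I(F_I)$, and finally $E=\bigcap_kE_k$.

**Lemma 5.2.** *Every set $E$ obtained from the Construction has the interior property.*

**Proof.** Fix $j$. By Lemma 5.1 and downward induction on $k\le j$, the set $E_j\cap I$ is $\varepsilon_k$-full in $I$ for every component $I$ of $E_k$. By compactness, the sets $B(E_j\cap I)$ decrease to $B(E\cap I)$. So $E\cap I$ is also $\varepsilon_k$-full in $I$.

Hence $B(E)$ has an interior point with probability at least $1-\varepsilon_k-\mathsf P(|B_1|\le2\varepsilon_k)$. Let $k\to\infty$. $\square$

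**Proof of Theorem 1.2.** Take $\alpha$ from Proposition 3.4. Along with the sets $E_k$, we construct increasing diffeomorphisms $f_k$ of $[0,1]$ such that $f_k'$ is constant on $E_k$. We start with the identity $f_0$.

Suppose that $E_k$ has $m_k$ components, the shortest of which has length $\delta_k$. In addition to the requirements of the Construction, let $\varepsilon_k$ satisfy
$$m_k\varepsilon_k/\delta_k\le2^{-k-2}\beta.\tag{9}$$
Take $(\varphi_k,T_k,b_k)$ and $W_k$ from Proposition 3.4, with $\varepsilon=\varepsilon_k$. Let $\Phi_k=S_I\circ\varphi_k\circ S_I^{-1}$ on each component $I$ of $E_k$, and let $\Phi_k$ be the identity elsewhere. Put $f_{k+1}=f_k\circ\Phi_k$. Since $f_k$ is affine on each $I$, and $\Phi_k(I)=I$,
$$f_{k+1}'=f_k'\,\Phi_k',\qquad f_{k+1}\circ S_I=S_{f_k(I)}\circ\varphi_k.\tag{10}$$

Next we choose the covers. Rescaling the increments of $B$ on $f_k(I)$ gives a standard Brownian motion on $[0,1]$. Let $\mathcal G_I$ be the event that this Brownian motion satisfies $\max_xX_{W_k^{\varphi_k}}(x)<1$. Then $\mathsf P(\mathcal G_I)>1-\varepsilon_k$.

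By (10) and Proposition 4.3, for any $\rho>0$ there is an $\varepsilon_k$-cover $F_I\subset T_k$ such that
$$K_I=\big[B\big(f_{k+1}(S_I(F_I))\big);\ \mathcal G_I\big]$$
is $\rho$-thin. Choose these covers one at a time, using Lemma 4.1, so that $\bigcup_IK_I$ is $2^{-k}$-thin. Then
$$\mathsf P\big(\ell(B(f_{k+1}(E_{k+1})))\ge2^{-k}\big)\le2^{-k}+m_k\varepsilon_k\le2^{1-k}.\tag{11}$$
Since $F_I\subset T_k$, we have $f_{k+1}'=b_0\cdots b_k$ on $E_{k+1}$. This completes step $k$.

The norm $\|\cdot\|_\alpha$ is complete and submultiplicative, and by (9)
$$\|\Phi_k'-1\|_\alpha\le m_k\varepsilon_k\delta_k^{-\alpha}\le2^{-k-2}\beta .$$
So the products $f_k'=\Phi_0'\cdots\Phi_{k-1}'$ converge in this norm. The maps $f_k$ therefore converge to a map $f$ with
$$\|f'-1\|_\alpha\le e^{\beta/2}-1<\beta .$$
This $f$ is an increasing diffeomorphism of $[0,1]$, and $f'=\prod_kb_k$ on $E$.

For $j>k$, the map $\Phi_j$ takes $E_{k+1}$ onto itself. Hence $f(E)\subset f_{k+1}(E_{k+1})$ for every $k$. By (11), $\ell(B(f(E)))=0$ almost surely, so the compact set $B(f(E))$ is nowhere dense. By Lemma 5.2, $B(E)$ almost surely contains an interval. $\square$

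**Remark.** Piecewise affine homeomorphisms do preserve the interior property. This follows from Brownian scaling, because a finite union of nowhere dense sets is nowhere dense. The exponent $\alpha$ given by our proof is very small. We do not know the best exponent, or whether every $C^2$ diffeomorphism preserves the interior property.

## 6 Covering without blanketing

**Proof of Theorem 1.3.** We use the Construction with a different choice of covers. At step $k$, write $\varepsilon=\varepsilon_k$. Let $w=c1_{[1/2,3/4]}$, with $c>0$ so small that
$$\mathsf P\big(\max_xL^x(2w)\ge1\big)\le\varepsilon .$$
We have $\mathsf P(L^0(w)\ge1)>0$, so Lemma 3.3 applies to the fixed test $\{w\}$. It gives an $n\ge4$ such that
$$\mathsf P\big(\max_JL^x(2w_J)\ge3/2\text{ for all }x\in\mathcal R_\varepsilon\big)>1-\varepsilon/2,$$
where $J$ runs over the intervals $[(i-1)/n,i/n]$.

The functions $2w_J$ have disjoint supports. Apply Lemma 4.2 to each of them, with $\varphi$ the identity and with any parameter at most $\varepsilon/(2n)$. The union of the resulting $n$ sets is an $\varepsilon$-cover.

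Do this in every component of $E_k$. The rescaled supports form a family of disjoint closed intervals $I_1,\dots,I_m\subset[1/2,1]$, and $E_{k+1}=\bigcup_vA_v$ with $A_v\subset I_v$. Let $\mathcal G_v$ be the rescaled copy on $I_v$ of the event $\{\max_xL^x(2w)\ge1\}$. It depends only on the increments of $B$ in $I_v$, and $\mathsf P(\mathcal G_v)\le\varepsilon$.

Let $d$ be the smallest gap between the intervals $I_v$, and put $\rho=\min(\varepsilon,\sqrt d)$. By Lemma 4.2(b) and Lemma 4.1, we can choose the sets $A_v$ one at a time so that
$$K=\bigcup_v\,[B(A_v);\ \mathcal G_v^c]$$
is $\rho$-thin. This completes step $k$. The resulting set $E$ has the interior property, by Lemma 5.2.

Now fix a probability measure $\mu$ on $E$, a level $x$, and a step $k$. If $[x,x+\rho]\not\subset K$, let $J'$ be the first interval contained in $[x,x+\rho]\setminus K$, in a fixed enumeration of the nondegenerate closed intervals with rational endpoints. This interval exists with probability at least $1-\varepsilon$. When it does not exist, we read ratios with denominator $|J'|$ as $0$. We claim that
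$$\mathsf E\,\frac{1\{B_t\in J'\}}{|J'|}\le4\varepsilon\qquad\text{for every }t\in E_{k+1}.\tag{12}$$

Let $t\in A_v$. Since $J'$ misses $K$, we can have $B_t\in J'$ only on $\mathcal G_v$. Let $\mathcal H$ be generated by the increments of $B$ within all the intervals $I_u$, together with the values of $B$ at the left endpoints of the $I_u$ with $u\ne v$. The event $\mathcal G_v$ belongs to $\mathcal H$, and on this event both $K$ and $J'$ are determined by $\mathcal H$.

Given $\mathcal H$, the variable $B_t$ is normal, with a random mean $Z$ and a deterministic variance $s$. The gaps adjacent to $I_v$ have length at least $d$, so $s\ge d/2$. For $y\in[x,x+\rho]$ we have $(x-y)^2\le2s$ and $(y-Z)^2\ge\frac12(x-Z)^2-(x-y)^2$. Therefore
$$p_s(y-Z)\le e\sqrt2\,p_{2s}(x-Z)\le4\,\mathsf E[p_s(x-B_t)\mid\mathcal H].$$
So the left side of (12) is at most $4\,\mathsf E[1_{\mathcal G_v}\,p_s(x-B_t)]$.

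The variable $B_{1/2}$ has density at most $1$, and it is independent of the pair $(1_{\mathcal G_v},B_t-B_{1/2})$. Integrating over $B_{1/2}$ first, we bound the last expression by $4\mathsf P(\mathcal G_v)\le4\varepsilon$. This proves (12).

Integrate (12) with respect to $\mu$ and apply Markov's inequality. With probability at least $1-\varepsilon_k-4\sqrt{\varepsilon_k}$, the interval $[x,x+\varepsilon_k]$ contains an interval $J'$ with
$$\mu_B(J')\le\sqrt{\varepsilon_k}\,|J'| .$$
By the Borel–Cantelli lemma, almost surely this holds for every rational $x$ and all sufficiently large $k$. This gives the first assertion of the theorem. The second follows because a continuous probability density is bounded away from $0$ on some interval. $\square$
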